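\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb R}
\newcommand\B{\mathcal B}
\newcommand\E{\mathcal E}
\newcommand\PP{\mathcal P}
\newcommand\ZZ{\mathcal Z}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Factoring a factorial up to the linear programming bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $N!$ as a product of $N$ natural numbers with the smallest factor as large as possible, and call this factor $t(N)$. Alexeev, Conway, Rosenfeld, Sutherland, Tao, Uhr and Ventullo determined $t(N)$ with an error $O(N/\log^{1+c}N)$. They also found numerically that a linear programming upper bound $t_\R(N)$ is nearly always exact. We prove that the two sequences eventually interlace:
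$$t_\R(N-1)\le t(N)\le t_\R(N)$$
for every large composite $N$. (For prime $N$ one has $t(N)=t(N-1)$.) Thus, for every large $t$, the first $N$ with $t(N)\ge t$ is one of two numbers, at most $2$ apart, that can be computed in time $t^{O(1)}$. The proof uses the recently established Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite multiset of natural numbers \emph{$t$-admissible} if none of its elements is below $t$. Let $M(N,t)$ be the largest cardinality of a $t$-admissible multiset whose product divides $N!$, and let $t(N)$ be the largest integer $t$ with $M(N,t)\ge N$.

Allowing fractional multiplicities gives a linear program. Let $M_\R(N,t)$ be the maximum of $\sum_j m_j$ over reals $m_j\ge0$, indexed by the divisors $j\ge t$ of $N!$, subject to
$$\sum_j m_j\nu_p(j)\le\nu_p(N!)\qquad\text{for all primes }p.$$
Let $t_\R(N)$ be the largest integer $t$ with $M_\R(N,t)\ge N$. Then $M\le\lfloor M_\R\rfloor$ and $t(N)\le t_\R(N)$.

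\begin{example}
From $10!=3^4\times4^4\times5^2\times7$ we get $M(10,3)\ge11$. Give the prime $2$ weight $1/2$ and the other primes weight $1$. Every integer $j\ge3$ then has weight at least $1$, and $10!$ has weight $11$. Hence $M(10,3)=M_\R(10,3)=11$.
\end{example}

The study of $t(N)$ goes back to Erd\H os, Selfridge and Straus, whose proof that $t(N)\sim N/e$ was lost; see \cite[p.~75]{EG} and \cite{GS}. Alexeev et al.\ \cite{A} proved that
$$\frac{t(N)}N=\frac1e-\frac{c_0}{\log N}+O\Big(\frac1{\log^{1+c}N}\Big),\qquad c_0=0.3044\dots.$$
Their computations suggested that much more is true. They found only eleven $N\le10^4$ with $t(N)\ne t_\R(N)$, the first being $N=155$ \cite[\S4]{A}.

General results on rounding do not explain this. Computing $M(N,t)$ is a bin covering problem. For the companion problem of bin packing, the additive gap between the integer and fractional optima is at most logarithmic \cite{HR}, but it can be arbitrarily large \cite{OAI}. Moreover, a gap of just one factor in $M(N,t)$ corresponds to a change of order $\log N$ in $t$ or $N$. We show that for factorials, only a vanishing fraction of one factor is lost before rounding down.

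\begin{theorem}[Main theorem]\label{main}
Let $N$ and $t$ be sufficiently large natural numbers.
\begin{itemize}
\item[(i)] If $N$ is composite, then $t_\R(N-1)\le t(N)\le t_\R(N)$. If $N$ is prime, then $t(N)=t(N-1)$.
\item[(ii)] Let $N(t)$ and $N_\R(t)$ be the least $N$ with $t(N)\ge t$ and $t_\R(N)\ge t$ respectively. Then $N(t)$ is either $N_\R(t)$ or the next composite number. These two candidates can be computed in time $t^{O(1)}$.
\item[(iii)] If $2t\le N\le4t$, then, for an absolute constant $C$,
$$\Big\lfloor M_\R(N,t)-C\frac{(\log\log N)^{15}}{\log^2N}\Big\rfloor\le M(N,t)\le\lfloor M_\R(N,t)\rfloor.$$
\item[(iv)] One has $M(N,t)=\lfloor M_\R(N,t)\rfloor$ for all but $O(t/\log t)$ of the $N\in[2t,4t]$.
\end{itemize}
\end{theorem}

\begin{remark}
We use the Riemann hypothesis: every nontrivial zero of $\zeta(s)$ has real part $1/2$. A proof, formalized in Lean and since checked independently, was released by Alp\"oge in November 2026; see \cite{Banks} for an exposition. It enters only through \eqref{rh1} and \eqref{rh2} below. A reader who does not wish to rely on that proof should take it as a hypothesis in Theorem \ref{main}. We do not decide between the two candidates in (ii), and we make no attempt to obtain a numerical threshold.
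\end{remark}

The proof has four components.
\begin{itemize}
\item In Section \ref{price-sec} we prove \emph{rigidity}: a nearly optimal dual solution, viewed as an additive function, is within $N^{-1/2+o(1)}$ of the logarithm on average. This is in the spirit of Erd\H os's theorem on monotone additive functions \cite{E}.
\item In Section \ref{parity-sec} we regard factors containing two large primes as edges of a graph. The obstructions to integrality are then \emph{odd cycles}, and we remove all of them at total cost $o(1)$.
\item In Section \ref{merge-sec} we \emph{merge} many multisets, which use the small primes correctly only on average, into one that uses them almost correctly.
\item In Section \ref{reserve-sec} we construct a \emph{reserve} of primes that absorbs the remaining errors.
\end{itemize}

The main difficulty is that there may be $N^{1/2-o(1)}$ odd cycles, while rigidity only lets us repair each at a cost of $N^{-1/2+o(1)}$. We therefore cancel most of them in pairs. Around an odd cycle, the dual value of a vertex is an alternating sum of dual values of small cofactors. Short alternating sums take few values, so most cycles are spread over many different dual values. This forces different cycles to pass very close to each other.

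From \cite{A} we take the linear program, the accounting by excess, and the idea of keeping very small primes in reserve. Other borrowed ideas are credited where they appear.

\section{Notation and basic estimates}

The letters $p,q$ denote primes, $d(n)$ is the divisor function, and $v_\pm=\max(\pm v,0)$. Unless stated otherwise, $t$ is large and $2t\le N\le4t$. Implied constants are absolute, and $o(\cdot)$ refers to $t\to\infty$, uniformly in everything else. We set
$$y=t^{2/5},\quad L=e^{(\log\log t)^5},\quad \eta=\frac L{\sqrt t},\quad Y=\frac{\sqrt t}{L^2},\quad \eps=\frac{\log^3L}{\log t},\quad\theta=10^{-3}.$$
A prime is \emph{small} if $p\le y$ and \emph{large} otherwise. A large prime is also called \emph{medium} if $p\le\sqrt{20t}$. Let $J$ be the set of $N$-smooth integers in $[t,20t]$. An element of $J$ has at most two large prime factors, counted with multiplicity. If it has two, then at least one is medium.

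The \emph{excess} of a multiset $\B$ is $\E(\B)=\sum_{j\in\B}\log(j/t)$. Thus
\begin{equation}\label{account}
|\B|\log t=\log\prod\B-\E(\B).
\end{equation}
Any multiset from $J$ that uses all the large prime factors of $N!$ has excess at least
$$E_0:=\sum_{\sqrt{20t}<p\le N}\Big\lfloor\frac Np\Big\rfloor\log\frac{p\lceil t/p\rceil}t\ll\frac N{\log N}.$$

\subsection{Products of primes in short intervals}

Fix a smooth even function $\phi$ of integral $1$ that is positive on $(-1,1)$ and zero elsewhere. Put $\hat\phi(\tau)=\int\phi(v)e^{i\tau v}\,dv$. For $R\ge10$ let $\rho_R(p)=\frac{\log p}p\phi(\log\frac pR)$. The explicit formula and the Riemann hypothesis give
\begin{equation}\label{rh1}
\hat\rho_R(\tau):=\sum_p\rho_R(p)(p/R)^{i\tau}=\hat\phi(\tau)+O\big(R^{-1/2}\log(2+|\tau|)\big)
\end{equation}
for all real $\tau$. The function
$$D_{R,s,\delta}(\xi):=\frac1\delta\sum_{p_1,\dots,p_s}\rho_R(p_1)\cdots\rho_R(p_s)\,\phi\Big(\frac{\log(p_1\cdots p_s)-\xi}\delta-1\Big)$$
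is a weighted count of products with logarithm in $[\xi,\xi+2\delta]$.

Put $R_*=(\log t)^{10/\theta}$, and let $\PP$ be the set of primes in $[R_*/e,eR_*]$. A \emph{$\PP$-number} is a product of primes from $\PP$. Define $g(X)\ge0$ by letting $Xe^{g(X)}$ be the least $\PP$-number that is at least $X$. The following estimates are of a familiar type (compare \cite{S,Y}), and are proved in Appendix \ref{appA}.

\begin{lemma}\label{smooth}
Let $1/t\le\delta\le1$.
\begin{itemize}
\item[(i)] If $R\ge t^{1/10}$ and $\delta\le t^{-1/10}$, then
$$\int_\R|D_{R,2,\delta}(\xi)-(\phi*\phi)(\xi-2\log R)|^2\,d\xi\ll t^{-1/10}+\frac{\log^4t}{\delta R^2}.$$
\item[(ii)] If $R=R_*$ and $t^{1/4}\le R^s\le t^2$, then for $|\xi-s\log R|\le2\log R$ one has
$$D_{R,s,\delta}(\xi)=(c_\phi+o(1))s^{-1/2}+\psi(\xi),$$
where $c_\phi>0$, $\|\psi\|_\infty\ll\delta^{-1}R^{-s/2}t^{0.4\theta}$ and $\|\psi\|_2^2\ll\delta^{-1}R^{-s}t^{0.8\theta}$.
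\item[(iii)] One has $g(X)=o(1)$ for $t^{1/3}\le X\le t$. For $1\le Q\le\sqrt{20t}$,
$$\sum_{n\le Q}g(t/n)\ll t^\theta\frac Q{\sqrt t},\qquad\sum_{y<n\le\sqrt{20t}}g(n)\ll t^\theta.$$
\end{itemize}
\end{lemma}

\subsection{Sums over primes}

Let $\vartheta(v)=\sum_{p\le v}\log p$. We need Selberg's consequence of the Riemann hypothesis, in the form given by Saffari and Vaughan \cite{SV}: for $X\ge4$ and $0<\delta\le1$,
\begin{equation}\label{rh2}
\int_X^{2X}\big(\vartheta(v+\delta v)-\vartheta(v)-\delta v\big)^2\,dv\ll\delta X^2\log^2(2/\delta).
\end{equation}
In Appendix \ref{appB} we deduce the following.

\begin{lemma}\label{primes}
Let $t^{-1/2}\le\delta\le1$, and let $\Omega\subset[\sqrt t,t]$ be a finite union of intervals, each of logarithmic length at least $\delta$. Then
$$\sum_{p\in\Omega}\frac1p=(1+o(1))\int_\Omega\frac{dv}{v\log v}+O\Big(\frac{\log^6t}{\delta\sqrt t}\Big).$$
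The last term can be omitted if $\delta\ge t^{-1/10}$.
\end{lemma}

\section{Rigidity of prices}\label{price-sec}

A \emph{price} is a completely additive real function $u$ on the $N$-smooth numbers such that
\begin{equation}\label{price}
u(j)\le\log(j/t)\qquad(j\in J).
\end{equation}
We write $W=\log-u$ and $\|u\|=\sum_{q\le Y}|u(q)|/q$. For $Y$-smooth $n$,
\begin{equation}\label{pointwise}
|u(n)|\le\|u\|\max_q q\nu_q(n)\le n\|u\|.
\end{equation}
Prices of small norm are dual solutions for the full linear program.

\begin{lemma}\label{dual}
Let $u$ be a price with $\|u\|\le\eta$.
\begin{itemize}
\item[(i)] $u(n)=o(1)$ for $y$-smooth $n\le t^2$.
\item[(ii)] $u(p)\le\log2+o(1)$ for $p\le t$, and $u(p)\le o(1)$ for $p\le t^{2/3}$.
\item[(iii)] $M_\R(n,t)\log t\le W(n!)$ for all $n\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{pointwise}. For (ii), apply \eqref{price} to a number $2^ip\in[t,2t]$, or to $p$ times the least $\PP$-number that is at least $t/p$. Then use (i) and Lemma \ref{smooth}(iii).

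It follows that $W\ge0$, since primes in $[t,N]$ belong to $J$. By weak duality, (iii) reduces to showing $W(j)\ge\log t$ for $N$-smooth $j>20t$. We may assume that every proper divisor of $j$ is below $t$. Then $j<t^2$, so $j$ has at most four large prime factors, all below $t$. Hence $u(j)\le4\log2+o(1)<\log(j/t)$.
\end{proof}

\begin{proposition}[Rigidity]\label{rigid}
There is an absolute $c>0$ such that every price satisfies
$$u(N!)\le E_0-cN\|u\|+o(N\eta).$$
\end{proposition}

Fix a price $u$. Over the range $(\log\log t)^2\le\log R\le(\log\log t)^3$ we have $\int\rho_R(p)\frac{dR}{R\log R}\ll1/p$, whereas $\int\frac{dR}{R\log R}\to\infty$. So we can choose $R$ in this range such that, with $\rho=\rho_R$,
$$\beta_0:=\sum_p\rho(p)|u(p)|=o(\|u\|).$$
Put $x=\sqrt t/R$, and for $0\le\alpha\le1$ define
$$U=\eta+\sum_{q\le2x}\frac{|u(q)|}q,\qquad m(\alpha)=\sum_{q\le x^\alpha}\frac{u(q)}{q-1},\qquad m_1=\sum_{q\le2x}\frac{u(q)}{q-1},$$
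$$\Theta=m_1-\int_0^1\frac{m(\alpha)}{2-\alpha}\,d\alpha.$$
We write $\alpha_q=\log q/\log x$. The mean of $|u|$ over the integers of any interval $(z,2z]$ with $1/2\le z\le x$ is $O(U)$. Since $U-\eta\ge\|u\|$, the proposition follows from the two estimates
\begin{align}
\Theta&\le-c'(U-\eta)+o(U),\label{goal1}\\
u(N!)&\le E_0+N\Theta+o(NU),\label{goal2}
\end{align}
where $c'>0$ is absolute. The rest of the section proves these.

\subsection{Half a factor}

We first show that $u$ is essentially nonpositive on $(x,2x]$. Small prime factors supply the Fourier decay, as in \cite{MR}.

\begin{lemma}\label{half}
Let $\lambda\ge0$ be a weight on the integers of $(x,2x]$, of total mass $O(1)$, with $\lambda(a)\ll d(a)^2(\log t)/a$. Then $\sum_a\lambda(a)u(a)\le o(U)$.
\end{lemma}

\begin{proof}
Put $\delta=R^2/\sqrt t=R/x$ and $\gamma=R^{-1/2}\log t$. For a set $S$ of integers in $(x,2x]$, let $\mu(S)=\sum_{a\in S}1/a$ and $\hat S(\tau)=\sum_{a\in S}a^{-1}(a/x)^{i\tau}$. Give each quadruple $(a,b,p_1,p_2)$ with $a,b\in(x,2x]$ the weight
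$$\frac{\rho(p_1)\rho(p_2)}{\delta ab}\,\phi\Big(\frac1\delta\log\frac{abp_1p_2}t-1\Big).$$
By Fourier inversion, the quadruples with $a\in S$, $b\in S'$ and $p_1$ in a set $\mathcal Q$ have total weight
$$\frac1{2\pi}\int\hat\phi(\delta\tau)e^{-i\delta\tau}\hat S(\tau)\hat S'(\tau)\hat\rho(\tau)\sum_{p\in\mathcal Q}\rho(p)(p/R)^{i\tau}\,d\tau.$$
Write $\mu=\mu(S)$ and $\mu'=\mu(S')$. The mean value theorem for Dirichlet polynomials gives $\int_{-T}^T|\hat S|^2\ll(1+T/x)\mu$. So by \eqref{rh1}, replacing $\hat\rho$ by $\hat\phi$ causes an error $O(\gamma\sqrt{\mu\mu'})$.

This replacement makes $\log(p_2/R)$ a continuous variable of density $\phi$, so the resulting main term is $O(\rho(\mathcal Q)\mu\mu')$. If $p_1$ is unrestricted we can make the same replacement for $p_1$. The main term is then $\asymp\mu\mu'$, because $\phi*\phi$ is positive on $(-2,2)$ and $0<\log(ab/x^2)\le\log4$.

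Let $C$ be a large constant, and call a quadruple \emph{good} if $u(p_1),u(p_2)\ge-C\beta_0$. The excluded primes have $\rho$-mass at most $1/C$. Hence the weight $G(S,S')$ of good quadruples with $a\in S$ and $b\in S'$ satisfies
\begin{equation}\label{mix}
\mu\mu'\ll G(S,S')+\gamma\sqrt{\mu\mu'},\qquad G(S,S')\ll\mu\mu'+\gamma\sqrt{\mu\mu'}.
\end{equation}
For each $a$, the pairs $p_1,p_2$ with $t/(ap_1p_2)\in[1.1x,1.9x]$ have mass $\gg1$, by the prime number theorem. For each such pair the weights sum over $b$ to $(1+o(1))\rho(p_1)\rho(p_2)/a$, since $\delta x\to\infty$. Thus, for $C$ large enough,
\begin{equation}\label{degree}
G(S,(x,2x])\gg\mu.
\end{equation}

Put $\beta=\delta+C\beta_0=o(U)$. By \eqref{price}, good quadruples of positive weight satisfy $u(a)+u(b)\le2\beta$. For $s>0$ take $S=\{u>\beta+s\}$ and $S'=\{u<\beta-s\}$. Then $G(S,S)=0$, so $\mu\ll\gamma$ by \eqref{mix}. Also $G(S,(x,2x])=G(S,S')$, so \eqref{mix} and \eqref{degree} give $\mu\ll\gamma\mu'+\gamma(\mu+\mu')$. Therefore $\mu\ll\gamma\mu'$. Integrating in $s$,
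$$\sum_{x<a\le2x}\frac{(u(a)-\beta)_+}a\ll\gamma U.$$
From $|u(a)|\le\sum_{q^i\mid a}|u(q)|$ we also have $\sum_{a\le2x}|u(a)|d(a)^4/a\ll U\log^{16}t$. Cauchy--Schwarz now gives $\sum\lambda(a)(u(a)-\beta)_+\ll\gamma^{1/2}U\log^9t=o(U)$.
\end{proof}

\subsection{Proof of \eqref{goal1}}

Let $\bar m=\int_0^1|m|$ and $\kappa=1/\sqrt{\log x}$. Suppose that $I\subset[1,2x]$ is an interval of integers with $\max I\ll x^\alpha\ll|I|$. Counting multiples of prime powers gives
\begin{equation}\label{mean}
\frac1{|I|}\sum_{k\in I}u(k)=m(\alpha)+O(\Delta(\alpha)),\qquad\Delta(\alpha):=x^{-\alpha}\sum_{q\le2x,\ q^i\le Cx^\alpha}|u(q)|,
\end{equation}
for a suitable constant $C$. Here $\int_0^1\Delta\ll U/\log x$. We apply Lemma \ref{half} to several families of products.

\emph{Positive parts.} We claim that
\begin{equation}\label{positive}
\sum_{x^{1-\kappa}<q\le2x}\frac{u(q)_+}q=o(U),\qquad\sum_{q\le2x}\frac{u(q)_+}q\ll\bar m+o(U).
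\end{equation}
Take $a=qk$, where $q$ has weight $1/q$ and runs over any set of primes in $(x^{1/10},2x]$ with $u(q)>0$, and $k$ is uniform in $(x/q,2x/q]$. Up to $o(U)$, Lemma \ref{half} bounds $\sum u(q)/q$ by $\sum|\mathbb E\,u(k)|/q$. For the primes $q>x^{1-\kappa}$ this is $O(\kappa U)$. For the others it is $O(\bar m)+o(U)$, by \eqref{mean} and the bound $\sum_{Q<q\le2Q}1/q\ll1/\log Q$.

For the primes $q\le x^{1/10}$ with $u(q)>0$, form a random product $r$ by including each independently with probability $1/(q+1)$. Each value $r$ has probability at most $1/r$. Conditioned on $q\mid r$, we have $r\le\sqrt x$ with probability at least $1/2$, by Markov's inequality for $\log r$. Thus
$$\mathbb E\,u(r)1_{r\le\sqrt x}\gg\sum_{q\le x^{1/10}}u(q)_+/q.$$
When $r\le\sqrt x$, choose $\alpha$ uniformly in $[1/5,3/10]$, and then choose $k_1\in(x^\alpha,\sqrt2x^\alpha]$ and $k_2\in(x^{1-\alpha}/r,\sqrt2x^{1-\alpha}/r]$ uniformly. Lemma \ref{half} applies to $a=rk_1k_2$, and \eqref{mean} bounds the contributions of $k_1,k_2$ by $O(\bar m)+o(U)$. This proves \eqref{positive}.

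\emph{Products of two integers.} Let $f\ge0$ be bounded, with $f(\alpha)=f(1-\alpha)$. Take $r=1$ in the last construction, and give $\alpha\in[\kappa,1-\kappa]$ the density $f$. We obtain
\begin{equation}\label{ints}
\int_0^1f(\alpha)m(\alpha)\,d\alpha\le o(U).
\end{equation}

\emph{Products of two primes.} Let $h\ge0$ be Lipschitz, with $h(\alpha)=h(1-\alpha)$ and $h(1)=1$. Give each ordered pair $q,q'\le x^{1-\kappa}$ with $qq'\in(x,2x]$ the weight
$$\frac{h(\alpha_q)\log q\log q'}{qq'\log x\log4}.$$
By the prime number theorem, the coefficient of $u(q)$ in the weighted sum of $u(qq')$ is $(\alpha_qh(\alpha_q)+o(1))/(q-1)$ for every $q\le x^{1-\kappa}$. This sum is at most $o(U)$. By \eqref{positive}, it remains so after we add the terms $u(q)/(q-1)$ with $x^{1-\kappa}<q\le2x$. Summation by parts gives
\begin{equation}\label{prs}
m_1-\int_0^1(\alpha h(\alpha))'\,m(\alpha)\,d\alpha\le o(U).
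\end{equation}

Now choose
$$\omega(\alpha)=\frac1{2-\alpha}-\frac{\operatorname{sgn}m(\alpha)}{20},\qquad h(\alpha)=1+\int_0^\alpha(\omega(v)-\omega(1-v))\,dv,$$
$$f(\alpha)=(\alpha h(\alpha))'-\omega(\alpha)=h(\alpha)-(1-\alpha)\omega(\alpha)-\alpha\omega(1-\alpha).$$
Both $h$ and $f$ are symmetric about $1/2$. Without the sign term we would have
$$h(\alpha)=1-\log\frac{(2-\alpha)(1+\alpha)}2\ge1-\log\frac98>0.88$$
and $f\ge h-2/3>0.21$. The sign term changes $h$ by at most $1/20$ and $f$ by at most $1/10$, so both stay positive. Adding \eqref{ints} and \eqref{prs} gives
$$\Theta\le-\bar m/20+o(U).$$
On the other hand, \eqref{positive} gives $\Theta\le m_1+\bar m\le-(U-\eta)+O(\bar m)+o(U)$. A convex combination of these two bounds is \eqref{goal1}.

\subsection{Proof of \eqref{goal2}}

Since $\nu_q(N!)=N/(q-1)+O(\log N)$, the primes $q\le2x$ contribute $Nm_1+o(NU)$ to $u(N!)$. We split the others into three ranges.

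\emph{The range $2x<p\le4t/x$.} Choose $0\le i\ll\log R$ with $z:=t/(2^ip)\in(x/8,x/4]$. Let $H=e^{(\log\log t)^4}$, and average \eqref{price} for $j=2^ipb$ over the integers $b\in[z,z+H]$. This gives
$$u(p)\le O(H/x)+O(U\log R)-\mathbb E\,u(b).$$
These primes have total multiplicity $O(N\log R/\log t)$ in $N!$, so the first two terms contribute $o(NU)$. By the Brun--Titchmarsh inequality, each pair $(b,i)$ receives total weight $O(N/(x\log H))$. As $\log R=o(\log H)$, the last term also contributes $o(NU)$.

For $p>4t/x$ put $n_p=\lceil t/p\rceil$. By \eqref{price},
$$u(p)\le\log\frac{pn_p}t-u^*(n_p),\qquad u^*(n):=\max_{n\le n'\le2n}\Big(u(n')-\log\frac{n'}n\Big)\ge u(n).$$
The terms $\log(pn_p/t)$ contribute at most $E_0$. It remains to bound $\sum\lfloor N/p\rfloor u^*(n_p)$ from below.

\emph{The range $p>t/\log t$.} Here Brun--Titchmarsh gives
$$\sum\lfloor N/p\rfloor|u(n_p)|\ll\frac N{\log t}\sum_{n\le2\log t}\frac{|u(n)|}n=o(NU).$$

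\emph{The range $4t/x<p\le t/\log t$.} Here $\lfloor N/p\rfloor=(1+o(1))N/p$. For $s\ge\eta/\log t$ put $\delta=\min(s,1)/\log t$. If $u^*(n_p)<-s$, then $u(n')<-s+\delta$ for all integers $n'\in[n_p,n_pe^\delta]$. The reals $v$ for which $\lceil t/v\rceil$ is one of these integers form an interval containing $p$, of logarithmic length at least $\delta$. Lemma \ref{primes}, applied to the union of these intervals, gives
$$\sum_{u^*(n_p)<-s}\frac1p\le(1+o(1))\int_{2t/x}^{2t/\log t}1_{u(\lceil t/v\rceil)<-s+\delta}\frac{dv}{v\log v}+O\Big(1_{s\le1}\frac{\log^7t}{s\sqrt t}\Big).$$
Integrate in $s$. The error term and the omitted range $s<\eta/\log t$ contribute $o(\eta)$. Changing an endpoint of the $v$-integral by a bounded factor costs $O(U/\log t)$. Hence
$$\sum_p\frac{u^*(n_p)_-}p\le\int_{4t/x}^{t/\log t}u(\lceil t/v\rceil)_-\frac{dv}{v\log v}+o(U).$$
Similarly, if $u(n)>s$ and $2\log t\le n\le x/8$, then $u^*(n')>s-\delta$ for all integers $n'\in[ne^{-\delta},n]$. The lower bound in Lemma \ref{primes} then gives the reverse inequality for the positive parts. Therefore
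$$\frac1N\sum_p\Big\lfloor\frac Np\Big\rfloor u^*(n_p)\ge\sum_{\log t<n\le x/4}\frac{u(n)}{n\log(t/n)}-o(U).$$
Since $\log t\sim2\log x$, the coefficient of $u(q)$ in the last sum is
$$\frac1{q-1}\Big(\int_{\min(\alpha_q,1)}^1\frac{d\alpha}{2-\alpha}+o(1)\Big).$$
So that sum equals $\int_0^1\frac{m(\alpha)}{2-\alpha}\,d\alpha+o(U)$. This proves \eqref{goal2}, and with it Proposition \ref{rigid}.

\section{Removing odd cycles}\label{parity-sec}

An \emph{allocation} is a multiset $\B$ from $J$ in which every element has a large prime factor, and $\nu_p(\prod\B)=\nu_p(N!)$ for every large $p$. There are finitely many allocations. One is obtained by multiplying each large prime factor of $N!$ by a suitable power of $2$.

\begin{proposition}\label{parity}
Let $V$ be a $y$-smooth number with $q\nu_q(V)\le t^{1/2-\theta}$ for all $q$. Then there are a price $u$ with $\|u\|\le\eta$, a random allocation $\B$, and weights $x_j\ge0$ on the $y$-smooth $j\in J$, such that
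\begin{align}
\mathbb E\,\nu_q\Big(\prod\B\Big)+\sum_jx_j\nu_q(j)&=\nu_q(N!/V)\qquad(q\le y),\label{balance}\\
\mathbb E\,\E(\B)+\sum_jx_j\log(j/t)&\le u(N!)+O(\eps).\label{objective}
\end{align}
\end{proposition}

\subsection{Duality}

Minimize the left side of \eqref{objective} subject to \eqref{balance}. This is a finite linear program. Its dual variables are the values $u(q)$ at small primes, subject to \eqref{price} for $y$-smooth $j$. Its dual objective is
$$F(u)=\min_\B\Big(\E(\B)+\sum_{q\le y}u(q)\,\nu_q\Big(\frac{N!}{V\prod\B}\Big)\Big),$$
the minimum being over allocations. Note that $F(0)\ge E_0$.

Fix a dual feasible $u$, and relax this last minimum by allowing real multiplicities in $\B$. Take a basic optimal solution of the relaxation, together with an optimal dual solution. The latter assigns values $u(p)$ to the large primes, and extends $u$ to a price. Define the \emph{cost} of $j$ to be $W(j)-\log t$. The basic solution uses only numbers of cost zero, and
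\begin{equation}\label{Fcost}
F(u)=u(N!)-u(V)+\min_\B\sum_{j\in\B}(W(j)-\log t).
\end{equation}

Regard $j=pp'r$, with $p,p'$ large, as an edge joining $p$ and $p'$; it is a loop if $p=p'$. We recall the classical structure of the basic solution \cite{Bal}. Consider the numbers $j$ of nonintegral multiplicity. Each has at most two large prime factors, and each large prime occurring among them occurs at least twice. By linear independence, there are no more such numbers than such primes. Hence they form disjoint cycles. Independence excludes even cycles, and on an odd cycle all the fractional parts equal $1/2$. Every cycle has a medium vertex, so there are $O(\sqrt t)$ cycles.

Keep the integer parts of all multiplicities. To complete an allocation we must use one more copy of each vertex of each cycle. By taking alternate edges, we can use a chosen vertex of a cycle either zero times or twice, and its other vertices once. This costs nothing, and gives two ways of removing cycles.
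\begin{itemize}
\item[(a)] Leave a vertex $p$ unused, and add a number $pk\ge t$ with $k$ $y$-smooth. This removes one cycle at cost $W(pk)-\log t$.
\item[(b)] Take vertices $p<p'$ on different cycles. Use $p$ twice and leave $p'$ unused, then replace one occurrence of $p$ by $p'$. This removes both cycles at cost at most $|W(p')-W(p)|$.
\end{itemize}
In either case the new number must lie in $J$.

An edge $j=pp'r$ of cost zero has $u(p)+u(p')+u(r)\ge0$. So by \eqref{pointwise}, one of its endpoints satisfies
\begin{equation}\label{endpoint}
u(p)\ge-r\|u\|.
\end{equation}
Here $r\le20t^{1/5}$. Applying (a) at such vertices, with $k$ a power of $2$ and $pk\le2t$, we find
$$F(u)\le u(N!)+O(\sqrt t+t^{0.7}\|u\|).$$
By Proposition \ref{rigid}, $F(u)\ge E_0$ therefore implies $\|u\|\le\eta$.

We will show that when $\|u\|\le\eta$, all the cycles can be removed at total cost $O(\eps)$. Since then $|u(V)|\le Lt^{-\theta}$, it follows from \eqref{Fcost} that $F(u)\le u(N!)+O(\eps)$ whenever $F(u)\ge E_0$. By Proposition \ref{rigid} the dual program is then bounded, and strong duality gives Proposition \ref{parity}.

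Assume from now on that $\|u\|\le\eta$. All vertices of cycles are at most $20t/y$. So Lemma \ref{dual} and the inequality $u(p)+u(p')+u(r)\ge0$ give $u(p)=o(1)$ at every vertex. In particular, a move of cost at most $1$ creates a number of size at most $(e+o(1))t$, which lies in $J$. All moves below have cost at most $o(1)$.

\subsection{Small families of cycles}

\begin{lemma}\label{few}
Let $Y\le P\le20t/Y$ and $w=\max(\eta,P/t)\log^{10}t$. Let $p_1,\dots,p_n\le P$ lie on distinct cycles, and suppose that $nw+\sum_iu(p_i)_-\ll1/\log t$. Then these cycles can be removed at total cost $O(1/\log t)$.
\end{lemma}

\begin{proof}
Call $\xi\in\Xi:=[\log(t/P),\log(t/y)+1]$ \emph{good} if some $y$-smooth $k$ has $\xi\le\log k\le\xi+2w$ and $|u(k)|\le w$, and \emph{bad} otherwise. Consider a unit interval in $\Xi$, and write its centre as $2\log R$. By Lemma \ref{smooth}(i), $D_{R,2,w}\gg1$ on this interval outside a set of measure $O(\log^{-6}t)$. The products $k$ counted here are $y$-smooth. Those with $|u(k)|>w$ contribute
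$$\ll w^{-1}\sum_p\rho_R(p)|u(p)|\ll w^{-1}\eta\log t\le\log^{-9}t$$
to $\int D_{R,2,w}$. So the bad points of $\Xi$ have total measure $O(\log^{-5}t)$.

Put $\xi_i=\log(t/p_i)+u(p_i)_+$, so that $W(p_i)=\log t-\xi_i+u(p_i)_-$. Order the primes so that $\xi_1\le\dots\le\xi_n$, and let $\xi_{n+1}$ be the right endpoint of $\Xi$. Let $b_i$ be the measure of the bad points in $[\xi_i,\xi_{i+1})$.

Take the first $i$ whose cycle has not been removed. If $[\xi_i,\xi_{i+1})$ contains a good point, then it contains one within $b_i+w$ of $\xi_i$. The corresponding $k$ has $p_ik\ge t$, and move (a) costs at most $b_i+4w+u(p_i)_-$. Otherwise $i<n$, because $\xi_{n+1}-\xi_n\ge1/2$. Move (b) at $p_i,p_{i+1}$ then costs at most $b_i+u(p_i)_-+u(p_{i+1})_-$. Repeat until no cycles remain, and sum the costs.
\end{proof}

Apply the lemma with $P=Y$ to the cycles having a vertex $p\le Y$. This is allowed because $Yw=(\log^{10}t)/L$ and $\sum_{p\le Y}|u(p)|\le Y\eta=1/L$.

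On the remaining cycles, every vertex lies in $(Y,20t/Y]$, and every edge $pp'r$ has $r\le20L^4$. By \eqref{endpoint}, the lemma with $P=20t/Y$ removes any $\sqrt t/L^6$ or fewer of these cycles. It therefore suffices to reduce their number to $\sqrt t/L^6$.

\subsection{Pairing the remaining cycles}

The values of $W$ on these cycles lie in an interval of length $\Lambda\asymp\log L$. Let $h=\lfloor\log t/(20\log L)\rfloor$.

\begin{lemma}\label{pair}
Among any $k\ge\sqrt t/L^6$ of these cycles, two have vertices $p,p'$ with
$$|W(p)-W(p')|\le s_k:=\frac{2(\Lambda+1)}{hk}.$$
\end{lemma}

\begin{proof}
Suppose not. For each cycle, take the union of the closed intervals of length $s_k$ centred at its values of $W$. These $k$ sets are disjoint and have total measure at most $\Lambda+1$. So at least $k/2$ of them have measure at most $hs_k$, and hence at most $h$ connected components.

Fix such a cycle. It induces a closed walk of odd length on the components. This walk contains a simple cycle of odd length $n\le h$, possibly a loop. Thus there are edges $p_ip_i'r_i$, for $1\le i\le n$, such that $W(p_i')$ and $W(p_{i+1})$ lie in a common component. Here indices are taken modulo $n$, and the $n$ components are distinct. Each edge has cost zero, so
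$$W(p_i)+W(p_i')=\log t-W(r_i).$$
Taking the alternating sum gives
$$\Big|2W(p_1)-\log t+\sum_{i=1}^n(-1)^{i-1}W(r_i)\Big|\le hs_k.$$
There are at most $h(20L^4)^h\le t^{1/4}$ sequences $(r_1,\dots,r_n)$. Each can occur for at most $h+1$ cycles, since values of $W$ on different cycles are more than $s_k$ apart. Hence $k/2\le(h+1)t^{1/4}$, which is false.
\end{proof}

Repeatedly apply move (b) to the pairs supplied by this lemma. The total cost is at most
$$\sum_{\sqrt t/L^6\le k\ll\sqrt t}s_k\ll\frac{\Lambda\log L}h\ll\eps.$$
This completes the proof of Proposition \ref{parity}.

\section{Merging multisets}\label{merge-sec}

We next pass from a random multiset to a single one. Patching matchings along pieces of alternating paths is a known technique in budgeted matching \cite{GZ,CVZ}. Here we must also confine the cuts to a sparse set of primes.

We use the Beck--Fiala theorem \cite{BF} in the following form. Let $A$ be a real matrix whose columns have $\ell^1$ norm at most $1$, let $z\in[0,1]^n$, and let $f$ be linear. Then some $z'\in\{0,1\}^n$ has $\|A(z'-z)\|_\infty\le1$ and $f(z')\le f(z)$. Indeed, the rows having $\ell^1$ mass greater than $1$ on the fractional coordinates are fewer than those coordinates. So one can move, preserving these rows and not increasing $f$, until another coordinate becomes integral.

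Put $\ell=\lceil t^{1/20}\rceil$.

\begin{proposition}\label{merge}
Let $2^k\le t^{10}$. Let $\B_1,\dots,\B_{2^k}$ be multisets from $J$ of cardinality at most $t^2$, whose products have the same valuation at every large prime. Let $\Gamma\ge0$ be a function on the medium primes. Then there are a multiset $\B$ from $J$ and a set $\ZZ$ of medium primes such that
$$\E(\B)\le2^{-k}\sum_i\E(\B_i),\qquad\sum_{p\in\ZZ}\Gamma(p)\ll\frac{\log^2t}\ell\sum_p\Gamma(p),$$
and
$$\nu_p\Big(\prod\B\Big)-2^{-k}\sum_i\nu_p\Big(\prod\B_i\Big)=\begin{cases}O(\ell\log^2t)&p\le y,\\O(\log t)&p\in\ZZ,\\0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
Start with $\ZZ$ empty, and merge the multisets in pairs over $k$ rounds. Throughout, the valuations at large primes outside $\ZZ$ stay unchanged.

Consider a pair $\B',\B''$. For each large $p\notin\ZZ$, match the occurrences of $p$ in $\B'$ with those in $\B''$. Regard each matched pair as a link, labelled $p$, between two elements. Every element has at most two links, so the components are paths and cycles. Choose the matchings to maximize the number of components.

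No label then occurs three times in a component. Otherwise, on traversing the component, two links with that label would run in the same direction between $\B'$ and $\B''$. Exchanging their endpoints would split off a cycle. Also, one of any two consecutive links has a medium label. Thus any $4\ell$ consecutive links carry at least $\ell$ distinct medium labels.

Select each medium prime independently with probability $20(\log t)/\ell$. Over all pairs in the round there are $O(t^{12})$ strings of $4\ell$ consecutive links. With probability $1-o(1)$, every string has a selected label. By Markov's inequality, we may also require the selected primes to carry at most a proportion $40(\log t)/\ell$ of $\sum\Gamma$. Add them to $\ZZ$ and delete their links.

Each resulting component has at most $4\ell$ elements. It contains at most two occurrences of primes from $\ZZ$, because its $n$ elements have at most $2n$ large prime factors and at least $n-1$ links. In each component, keep either the elements from $\B'$ or those from $\B''$. Every such choice preserves the valuations at large primes outside $\ZZ$.

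Make these choices by Beck--Fiala, starting from $z=(1/2,\dots,1/2)$, with the excess as objective. The rows are the valuations at primes of $\ZZ$, and the valuations at small primes divided by $\ell\log t$. The columns have norm $O(1)$. Compared with the average of $\B'$ and $\B''$, the excess does not increase, and the valuations change by $O(1)$ on $\ZZ$ and by $O(\ell\log t)$ at small primes. Summing over the $O(\log t)$ rounds gives the claim.
\end{proof}

\section{The reserve}\label{reserve-sec}

\begin{proposition}\label{reserve}
There is an $eR_*$-smooth number $V_0$, with $q\nu_q(V_0)\le t^{1/2-2\theta}$ for all $q$, that has the following property. Let $r$ be a $\PP$-number with at most $t^{1/2-4\theta}$ prime factors, counted with multiplicity. Then $r\mid V_0$, and $V_0/r$ is the product of a $t$-admissible multiset of cardinality at least
$$\Big\lfloor\frac{\log(V_0/r)-2/\log t}{\log t}\Big\rfloor.$$
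\end{proposition}

\begin{proof}
We first dispose of all but $\log^{O(1)}t$ factors. We then split what is left into almost equal parts.

\emph{Step 1.} Put $R=R_*$, $\delta=t^{-1/2+2\theta}$ and $a=\lfloor\theta\log t/\log R\rfloor$. For $p\in\PP$ let $\xi=\log(t/p^a)$, and let $s$ be the integer nearest to $\xi/\log R$. Choose $p_1,\dots,p_s$ with probability proportional to the corresponding term of $D_{R,s,\delta}(\xi)$. Then $j=p^ap_1\cdots p_s$ lies in $[t,te^{2\delta}]$. By Lemma \ref{smooth}(ii), in which now $\|\psi\|_\infty\ll t^{-\theta}$,
$$\mathbb P(p_i=q)=\rho_R(q)\frac{D_{R,s-1,\delta}(\xi-\log q)}{D_{R,s,\delta}(\xi)}=(1+o(1))\rho_R(q).$$
Let $\mathbf c_p\in\R^\PP$ be the mean exponent vector of $j$. Let $\bar\rho$ be $\rho_R$ normalized to have mass $1$, and put $b=a(1-\theta)/\theta$. Then $\mathbf c_p=a\mathbf e_p+b\bar\rho+o(a)$ in $\ell^1$ norm. The matrix $aI+b\bar\rho\mathbf1^T$ has inverse
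$$\frac1a\Big(I-\frac b{a+b}\bar\rho\mathbf1^T\Big),$$
of $\ell^1$ operator norm at most $2/a$. So the matrix with columns $\mathbf c_p$ has an inverse of norm at most $1$.

Let $V'$ have exponent vector $t^{1/2-3\theta}\sum_p\mathbf c_p$, rounded down. For $r$ as in the statement, the exponent vector of $V'/r$ is a nonnegative combination of the $\mathbf c_p$. By Carath\'eodory's theorem, it is a nonnegative combination of the exponent vectors of at most $|\PP|$ numbers in $[t,te^{2\delta}]$. Round the coefficients down. This extracts from $V'/r$ a $t$-admissible multiset of excess $O(t^{-\theta/2})$. It leaves a $\PP$-number $Q$ with $\log Q\le2|\PP|\log t$.

\emph{Step 2.} Put $z=\lfloor\log^{1/10}t\rfloor$, $n=\lceil R\log^2t\rceil$ and $V_0=V'\prod_{q\le z}q^n$. It remains to split $Q':=Q\prod_{q\le z}q^n$ into
$$k=\Big\lfloor\frac{\log Q'-1/\log t}{\log t}\Big\rfloor$$
factors, each at least $t$. We have $\log Q'\asymp nz$, so $n/k\gg z^9$ and $k\le\log^{O(1)}t$. Fix a constant $K$ with $z^{-K}=o(1/(k\log t))$.

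As in the work of Berend and Harmse \cite{BH}, we use finite differences. For $1\le i\le K$, the $i$th forward difference of $\log$ at $z-i$ has size $\asymp z^{-i}$. It is the logarithm of a $z$-smooth rational with exponents $O(\log z)$. Expand greedily in $\log2$ and these differences. This approximates any real number of size $O(z)$, to within $O(z^{-K})$, by the logarithm of a $z$-smooth rational with exponents $O(z^2)$.

Taking initial segments of the list of prime factors of $Q$, choose $1=Q_0\mid Q_1\mid\dots\mid Q_k=Q$ with $\log Q_i=\frac ik\log Q+O(\log R)$. There are then rationals $r_i$ of the above kind, with $r_0=r_k=1$, such that
$$F_i:=r_iQ_i\prod_{q\le z}q^{\lfloor in/k\rfloor}\qquad\text{satisfies}\qquad\log F_i=\frac ik\log Q'+O(z^{-K}).$$
Each $F_i/F_{i-1}$ is an integer, because $n/k\gg z^9$. Its logarithm is at least $\log t+1/(k\log t)-O(z^{-K})\ge\log t$. These $k$ integers have product $Q'$. The claimed cardinality follows from \eqref{account}.
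\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{key}
There is a price $u$ with $\|u\|\le\eta$ such that
$$M(N,t)\ge\Big\lfloor\frac{W(N!)-O(\eps)}{\log t}\Big\rfloor.$$
\end{proposition}

\begin{proof}
Let $n_0=\lceil\ell\log^3t\rceil$, and apply Proposition \ref{parity} with $V=V_0\prod_{q\le y}q^{n_0}$. By Carath\'eodory's theorem, we may assume that the random allocation takes at most $y$ values. Choose $2^k\in[t^9,t^{10}]$, and round the probabilities and the weights $x_j$ to multiples of $2^{-k}$. Distribute the $y$-smooth numbers evenly among the resulting $2^k$ allocations. We obtain multisets $\B_i$ whose averages satisfy \eqref{balance} and \eqref{objective} up to $O(1/t)$.

Apply Proposition \ref{merge} with $\Gamma(p)=t^{-1/2}+g(p)+g(t/p)$. By Lemma \ref{smooth}(iii), $\sum\Gamma\ll t^\theta$. We get a multiset $\B$ with $\E(\B)\le u(N!)+O(\eps)$. The valuation of $N!/(V_0\prod\B)$ lies in $[0,2n_0]$ at small primes, is $O(\log t)$ on $\ZZ$, and vanishes elsewhere.

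We bring these valuations to zero using $\PP$-numbers, which will be taken from $V_0$. For each unused copy of a prime $p$, add the element $te^{g(t/p)}$, which is $p$ times a $\PP$-number. For each overused copy of a prime $p\in\ZZ$, replace one occurrence of $p$ by the $\PP$-number $pe^{g(p)}$. The excess increases by
$$\ll n_0\sum_{p\le y}g(t/p)+\log t\sum_{p\in\ZZ}\Gamma(p)\ll t^{-0.04}.$$
The number of alterations is $O(n_0y+|\ZZ|\log t)=O(t^{0.46})$. The result is a $t$-admissible multiset with product $N!\,r/V_0$, where $r$ is as in Proposition \ref{reserve}. Adjoin the factors of $V_0/r$ given by that proposition, and apply \eqref{account}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) follows from Proposition \ref{key} and Lemma \ref{dual}(iii).

Now let $N\in[2t,4t]$ be composite, with least prime factor $q$, and let $u$ be as in Proposition \ref{key}. If $q\le y$, then $N'=N\lceil q/2\rceil/q$ lies in $J$. So Lemma \ref{dual}(i) gives
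$$W(N)=W(N')+\log\frac q{\lceil q/2\rceil}+o(1)\ge\log t+\log\frac32-o(1).$$
If $q>y$, then $N$ is a product of two primes below $t^{2/3}$. Lemma \ref{dual}(ii) gives $W(N)\ge\log N-o(1)$, so the same lower bound holds. By Lemma \ref{dual}(iii),
$$W(N!)\ge(M_\R(N-1,t)+1)\log t+\log\tfrac32-o(1).$$
Since $\eps=o(1)$, Proposition \ref{key} yields
\begin{equation}\label{step}
M(N,t)\ge\lfloor M_\R(N-1,t)\rfloor+1.
\end{equation}

For (i), take $t=t_\R(N-1)$. We have $t\ge(N-1)/3$ by \cite[Theorem 1.3(iii)]{A}, and $t^{N-1}\le(N-1)!$. Thus $2t\le N\le4t$, and \eqref{step} gives $t(N)\ge t$ for composite $N$. If $N$ is prime, deleting the factor divisible by $N$ shows $t(N-1)\ge t(N)$. Adjoining the factor $N$ gives the reverse inequality.

Adjoining $N$ also shows that $M(N,t)-N$ and $M_\R(N,t)-N$ are nondecreasing for $N\ge t$. The first claim of (ii) now follows from (i). For the second, note that $N_\R(t)\in[2t,4t]$. By \cite[Proposition 4.2]{A}, in this range $M_\R(N,t)$ is the minimum of $\sum_pw_p\nu_p(N!)$ over nondecreasing weights $w_p\ge0$ with $\sum_pw_p\nu_p(j)\ge1$ for $t\le j\le N$. This linear program has size polynomial in $t$.

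For (iv), put $k(N)=\lfloor M_\R(N,t)\rfloor-N$. One of $N-1$ and $N$ is composite. So for $2t<N\le4t$, \eqref{step} and monotonicity give
$$k(N-2)\le M(N,t)-N\le k(N).$$
By Propositions \ref{rigid} and \ref{key} and Stirling's formula, $k(N)=O(t/\log t)$ on $[2t,4t]$. A nondecreasing integer sequence of this size increases only $O(t/\log t)$ times, which proves (iv).
\end{proof}

\appendix

\section{Products of primes in short intervals}\label{appA}

We prove Lemma \ref{smooth}. Fourier inversion gives
$$D_{R,s,\delta}(\xi)=\frac1{2\pi}\int\hat\phi(\delta\tau)\hat\rho_R(\tau)^se^{i\tau(s\log R-\xi-\delta)}\,d\tau.$$
Write $\varrho(\tau)=R^{-1/2}\log(2+|\tau|)$. Part (i) follows from Plancherel's theorem and the bounds
$$|\hat\rho_R^2-\hat\phi^2|\ll|\hat\phi|\varrho+\varrho^2,\qquad|\hat\phi(\delta\tau)e^{-i\delta\tau}-1|\ll\delta|\tau|.$$

For (ii), note that $s\asymp\log t/\log\log t$. On $|\tau|\le R$ we can replace $\hat\rho_R^s$ by $\hat\phi^s$, with total error $O(sR^{-1/2}\log R)=o(s^{-1/2})$. Extending this integral to all $\tau$ makes a negligible change. It then equals an average of the $s$-fold convolution of $\phi$ over points of size $O(\log R)=o(\sqrt s)$. By the local central limit theorem, this is $(c_\phi+o(1))s^{-1/2}$.

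Let $\psi$ be the contribution of $|\tau|>R$. For $R<|\tau|\le t^2$, \eqref{rh1} gives
$$|\hat\rho_R(\tau)|^s\le(CR^{-1/2}\log t)^s\le R^{-s/2}t^{0.4\theta}.$$
The range $|\tau|>t^2$ is negligible, since $|\hat\rho_R|^s\ll1$ and $\hat\phi$ decays rapidly. The bounds on $\psi$ follow from the triangle inequality and Plancherel's theorem.

For (iii), let $t^{1/3}\le X\le t$, and take $s$ nearest to $\log X/\log R$. The uniform bound in (ii), with $\delta=t^{-1/10}$, gives $g(X)=o(1)$. The $L^2$ bound shows that the $\xi=\log X+O(1)$ with $g(e^\xi)>2\delta$ have measure $O(t^{0.9\theta}/(\delta X))$.

If $g(X')>4\delta$, then $g(e^\xi)>2\delta$ throughout $[\log X',\log X'+\delta]$. So among points $X'\asymp X$ whose logarithms are $\gg1/Q$ apart, the number with $g(X')>4\delta$ is
$$\ll\Big(Q+\frac1\delta\Big)\frac{t^{0.9\theta}}{\delta X}.$$
Apply this to the points $t/n$ with $n\asymp Q$, and integrate over $t^{-1/2}\le\delta\le1$. Smaller $\delta$ contribute $O(Q/\sqrt t)$, so $\sum_{n\asymp Q}g(t/n)\ll t^\theta Q/\sqrt t$. Similarly, for the points $n\asymp Q$ with $Q\gg y$, integrating over $1/Q\le\delta\le1$ gives $\sum_{n\asymp Q}g(n)\ll t^{0.9\theta}\log t$. Summing over dyadic $Q$ completes the proof.

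\section{Primes in unions of intervals}\label{appB}

We prove Lemma \ref{primes}. Put $\delta'=\delta/\log t$. Call $(v,ve^{\delta'}]$ \emph{irregular} if the increment of $\vartheta$ across it differs from its length by more than a proportion $1/\log t$. By \eqref{rh2}, the $v\in[\sqrt t/2,t]$ giving irregular intervals have logarithmic measure $O(\log^4t/(\delta'\sqrt t))$.

Partition the positive reals into cells of logarithmic length $\delta'$. Averaging over translates of the partition, we can arrange that the irregular cells meeting $[\sqrt t,t]$ have total logarithmic length obeying the same bound. If $\delta\ge t^{-1/10}$, this bound is less than $\delta'$, so there are no such cells.

In general, an irregular cell contributes $O(\delta'+t^{-1/2})=O(\delta'\log t)$ to both $\sum1/p$ and $\int dv/(v\log v)$. This gives the stated error term. On a regular cell the sum is $1+O(1/\log t)$ times the integral. Finally, every component of $\Omega$ has logarithmic length at least $\delta'\log t$. So the cells meeting the boundary of $\Omega$ account for a proportion $O(1/\log t)$ of the integral.

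\end{document}
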